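\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\LS}{\mathcal{LS}}

\title{A short analysis of local search for\\ duo-preservation string mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the local search algorithm of Xu, Chen, Luo and Lin for the {\em maximum duo-preservation string mapping} ({\sc Max-Duo}) problem.
They proved it to be an $O(n^{13})$-time $35/12$-approximation by an amortized analysis of $27$ configurations.
We replace that analysis by a double counting argument with no case enumeration, which gives the better ratio $8/3$ for the same algorithm.
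The argument shows, for every $\rho$, that a solution that cannot be enlarged by exchanging at most $\rho$ of its duos is within a factor $2 + 4/(\rho+1)$ of the optimum.
\end{abstract}

\section{Introduction}
In the {\em minimum common string partition} ({\sc MCSP}) problem, the input is a pair of length-$n$ strings $A$ and $B$, one a permutation of the other, and the task is to cut $A$ into as few pieces as possible that can be reassembled into $B$.
The problem is APX-hard \cite{GKZ04} and admits an $O(\log n \log^* n)$-approximation \cite{CM07}.
Two consecutive letters of a string form a {\em duo}.
Maximizing the number of duos of $A$ left uncut is the {\em maximum duo-preservation string mapping} ({\sc Max-Duo}) problem, due to Chen {\it et al.} \cite{CCS14}.

Boria {\it et al.} \cite{BKL14} obtained a $4$-approximation for {\sc Max-Duo} by passing to a more general graph problem, {\em maximum compatible bipartite matching} ({\sc MCBM}).
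The ratio was lowered to $3.5$ by Boria {\it et al.} \cite{BCC16}, whose local search exchanges one edge for two, and then to $3.25$ by Brubach \cite{Bru16}.
Xu {\it et al.} \cite{XCLL17} designed a local search algorithm $\LS$ that exchanges five edges at a time.
Their main theorem is that $\LS$ is an $O(n^{13})$-time $35/12$-approximation for {\sc MCBM} and for {\sc Max-Duo}.
Its proof spreads each optimal edge over the solution edges in conflict with it, classifies the surroundings of the heavily charged edges into $27$ configurations, and finds lightly charged edges to offset them.

Independently, Dudek {\it et al.} \cite{DGO17} gave a $(2+\epsilon)$-approximation and a quadratic-time $8/3$-approximation, and Brubach \cite{Bru18} later reached $8/3$ in linear time over constant alphabets.
Both of these algorithms of \cite{DGO17} start with a greedy phase, after which the graph has no long series of parallel edges, and both analyses use this property.
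They therefore do not cover $\LS$, which has no such phase.

In this paper we give a short proof of the theorem of Xu {\it et al.}, for the unmodified algorithm $\LS$ and with $8/3$ in place of $35/12$.
A solution of size $\SOL$ covers $2\,\SOL$ vertices.
If the optimum is $\OPT$, we find at least $\OPT - 2\,\SOL$ sets of covered vertices such that deleting the solution edges meeting any one set makes room for a larger solution.
Each set has at least six vertices, or else $\LS$ would not have stopped, and no vertex lies in more than two sets.
Hence $6\,(\OPT - 2\,\SOL) \le 4\,\SOL$.

The closest earlier argument is the $(2+\epsilon)$ analysis in \cite{DGO17}, from which we take two ideas.
One is that a covered vertex pays for the optimal edge incident at it.
The other is that leftover vertices become the edges of an auxiliary multigraph, which is examined one component at a time.
In \cite{DGO17} the nodes of this multigraph are series of parallel optimal edges, whose deficits have to be bounded using the greedy phase.
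Our nodes are single unpaid edges, and the series around them may overlap and have any length.
This removes the need for a greedy phase and for an analysis of the deficits.
Viewing local optimality as Hall's condition on small sets goes back to Hurkens and Schrijver \cite{HS89}.
No result of these papers is assumed below.

Section~\ref{sec2} defines {\sc MCBM} and recalls the reduction from {\sc Max-Duo}.
Section~\ref{sec3} describes $\LS$ and bounds its running time.
The ratio is proved in Section~\ref{sec4}, and Section~\ref{sec5} concludes.

\section{Preliminaries}
\label{sec2}
An instance of {\sc MCBM} is a bipartite graph $G = (D^A, D^B, E)$ whose sides $D^A = \{d^A_1, \ldots, d^A_{n-1}\}$ and $D^B = \{d^B_1, \ldots, d^B_{n-1}\}$ are ordered from left to right.
We write $e_{i,j}$ for the edge $(d^A_i, d^B_j)$.
Two vertices are {\em close} if they are on the same side and their indices differ by at most one; in particular, every vertex is close to itself.
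Edges $e_{i,j}$ and $e_{h,\ell}$ {\em conflict} if an end of one is close to an end of the other and $j - i \ne \ell - h$.
A set of edges without conflicts is necessarily a matching, and is called a {\em compatible matching}.
{\sc MCBM} asks for a largest one.

We call $e_{i,j}$ and $e_{i+1,j+1}$ {\em parallel}.
A {\em singleton} of a compatible matching is an edge of it that is parallel to none of its other edges.
The definition of a conflict gives the following at once.

\begin{obs}
\label{obs21}
Let $q \in \{-1, 0, 1\}$.
If a compatible matching contains $e_{i,j}$ and an edge incident at $d^A_{i+q}$ or at $d^B_{j+q}$, then the latter edge is $e_{i+q,j+q}$.
\end{obs}

For strings $A = (a_1, \ldots, a_n)$ and $B = (b_1, \ldots, b_n)$, a solution to {\sc Max-Duo} is a permutation $\pi$ with $a_i = b_{\pi(i)}$ for all $i$, and it {\em preserves} the $i$-th duo if $\pi(i+1) = \pi(i)+1$.
The reduction of \cite{BKL14} puts $e_{i,j}$ into $E$ whenever $(a_i, a_{i+1}) = (b_j, b_{j+1})$.
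This edge stands for the assignments $i \mapsto j$ and $i+1 \mapsto j+1$, and a set of edges is a compatible matching exactly when its assignments form a partial injection.
Thus the duos preserved by a solution give a compatible matching of the same size.
Conversely, since $B$ is a permutation of $A$, the partial injection of a compatible matching $M$ extends greedily to a solution preserving at least $|M|$ duos.
So an approximation ratio for {\sc MCBM} carries over to {\sc Max-Duo}, at an additional cost of $O(n^2)$ time.

\section{The local search algorithm $\LS$}
\label{sec3}
We recall the algorithm of Xu {\it et al.} \cite{XCLL17}.

\subsection{Operations {\sc Replace-5-by-6} and {\sc Reduce-5-by-5}}
Let $M$ be a maximal compatible matching.
For $X \subseteq M$, let $E(X)$ be the set of edges outside $M - X$ that conflict with no edge of $M - X$.
By maximality, every edge of $E(X) - X$ conflicts with an edge of $X$.
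Both operations run through all $X \subseteq M$ of size $\min\{5, |M|\}$, looking for a compatible matching $X' \subseteq E(X)$ of the following kind:
\begin{itemize}
\item for {\sc Replace-5-by-6}, $|X'| = |X| + 1$;
\item for {\sc Reduce-5-by-5}, $|X'| = |X|$ and $(M - X) \cup X'$ has fewer singletons than $M$.
\end{itemize}
An operation {\em succeeds} if it finds such a pair $X, X'$, and it then changes $M$ to $(M - X) \cup X'$.
(When $|M| \le 5$ we have $E(X) = E$, so the search is exhaustive.)

\subsection{The algorithm and its time complexity}
The algorithm $\LS$ starts from $M = \emptyset$.
An iteration extends $M$ to a maximal compatible matching, tries {\sc Replace-5-by-6}, and, if that fails, tries {\sc Reduce-5-by-5}.
When both fail, $M$ is returned.

Call a compatible matching $M$ {\em $\rho$-locally optimal} if no compatible matching $M'$ satisfies both $|M'| > |M|$ and $|M - M'| \le \rho$.
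The time bound in the next theorem is computed as in \cite{XCLL17}.

\begin{theorem}
\label{thm31}
The algorithm $\LS$ returns a $5$-locally optimal compatible matching in $O(n^{13})$ time.
\end{theorem}
\begin{proof}
An edge conflicts with fewer than $6n$ others, so $|E(X)| = O(n)$ for each of the $O(n^5)$ choices of $X$.
Extending $M$, or listing one set $E(X)$, takes $O(n^3)$ time.
For each $X$, the first operation tests $O(n^6)$ sets in $O(1)$ time each, and the second tests $O(n^5)$ sets in $O(n)$ time each.
An iteration thus takes $O(n^{11})$ time.
Each iteration but the last either enlarges $M$, or keeps its size and lowers its number of singletons.
Hence there are $O(n^2)$ iterations.

Let $M$ be the output, and suppose a compatible matching $M'$ has $|M'| > |M|$ and $|M - M'| \le 5$.
Choose $X$ of size $\min\{5, |M|\}$ with $M - M' \subseteq X \subseteq M$.
Then $M - X \subseteq M'$, and the other edges of $M'$, at least $|X|+1$ in number, all lie in $E(X)$.
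So {\sc Replace-5-by-6} would have succeeded, a contradiction.
\end{proof}

\section{Approximation ratio analysis for the algorithm $\LS$}
\label{sec4}
Fix an integer $\rho \ge 0$, a $\rho$-locally optimal compatible matching $M$, and a maximum compatible matching $M^*$.
The two matchings may share edges.
Put $\SOL = |M|$ and $\OPT = |M^*|$, and let $V(M)$ be the set of the $2\,\SOL$ vertices covered by $M$.

\subsection{The counting scheme}
An edge of $M^*$ is {\em free} if neither of its ends is in $V(M)$.
Every other edge of $M^*$ {\em reserves} one of its ends in $V(M)$, chosen arbitrarily.
The vertices of $V(M)$ that are not reserved are {\em spare}.
Let $n_f$ be the number of free edges and $n_s$ the number of spare vertices.
Since the non-free edges correspond one-to-one to the reserved vertices,
\begin{equation}
\label{eq1}
\OPT - 2\,\SOL = n_f - n_s.
\end{equation}

The {\em run} $R(f)$ of a free edge $f$ is the longest series $e_{i,j}, e_{i+1,j+1}, \ldots, e_{i+p,j+p}$ of edges of $M^*$ that contains $f$ and no other free edge.
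The {\em window} $W(f)$ is the set of vertices of $V(M)$ that are close to an end of an edge of $R(f)$.

\begin{lemma}
\label{lemma41}
Every vertex lies in at most two windows.
\end{lemma}
\begin{proof}
Let $v \in W(f)$, and let $u$ be the end of $f$ on the side of $v$.
As $f$ is free, $u \ne v$.
Every vertex strictly between $u$ and $v$ is an end of an edge of $R(f) - \{f\}$, and so it is not an end of a free edge.
Thus $f$ is the first free edge met when walking from $v$ to the left, or the first one met when walking to the right.
\end{proof}

Define a multigraph $H$ whose nodes are the free edges; we refer to its edges as {\em links}.
A spare vertex lying in two windows $W(f)$ and $W(f')$ gives a link between $f$ and $f'$.
A spare vertex lying in just one window $W(f)$ gives a loop at $f$, which also counts as one link.
So $H$ has $n_f$ nodes and at most $n_s$ links.

A component with $k$ nodes has $k-1$ links if it is a tree, and at least $k$ links otherwise.
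If $t$ components of $H$ are trees, it follows that $n_s \ge n_f - t$.
By (\ref{eq1}),
\begin{equation}
\label{eq2}
\OPT - 2\,\SOL \le t.
\end{equation}

\subsection{A lower bound for each tree component}

\begin{lemma}
\label{lemma42}
If $K$ is the node set of a tree component of $H$, then $\big|\bigcup_{f \in K} W(f)\big| \ge \rho + 1$.
\end{lemma}
\begin{proof}
Let $R = \bigcup_{f \in K} R(f)$ and $W = \bigcup_{f \in K} W(f)$.
The spare vertices in $W$ correspond to the links of the tree, so there are $|K| - 1$ of them.

Suppose that $v \in W(f)$, with $f \in K$, is reserved by $e^* \in M^*$.
By Observation~\ref{obs21}, $e^*$ is equal or parallel to an edge of $R(f)$.
Since $e^*$ is not free and the run cannot be extended, $e^* \in R(f)$.
Thus each reserved vertex in $W$ is reserved by one of the $|R| - |K|$ non-free edges of $R$, and
\[
|W| \le (|K| - 1) + (|R| - |K|) < |R|.
\]

Let $X$ be the set of edges of $M$ with an end in $W$.
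As $M$ is a matching, $|X| \le |W| < |R|$.
By the definition of the windows, no end of an edge of $M - X$ is close to an end of an edge of $R$.
So $M - X$ and $R$ are disjoint, and their union is a compatible matching larger than $M$.
Since $M$ is $\rho$-locally optimal, $\rho + 1 \le |X| \le |W|$.
\end{proof}

\subsection{An upper bound on the ratio}
We apply in turn the inequality (\ref{eq2}), Lemma~\ref{lemma42} summed over the $t$ trees, and Lemma~\ref{lemma41}:
\[
(\rho+1)(\OPT - 2\,\SOL) \;\le\; (\rho+1)\,t \;\le\; \sum_{f \text{ free}} |W(f)| \;\le\; 2\,|V(M)| \;=\; 4\,\SOL.
\]
That is,
\begin{equation}
\label{eq3}
\OPT \le \Big(2 + \frac{4}{\rho+1}\Big)\,\SOL.
\end{equation}
By Theorem~\ref{thm31}, this applies to the output of $\LS$ with $\rho = 5$.
Together with the reduction in Section~\ref{sec2}, it proves the main theorem.

\begin{theorem}
\label{thm43}
On both {\sc MCBM} and {\sc Max-Duo}, the algorithm $\LS$ runs in $O(n^{13})$ time and has approximation ratio at most $\frac 83$.
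In particular, it is a $\frac{35}{12}$-approximation.
\end{theorem}

\begin{remark}
The ratio analysis makes no use of {\sc Reduce-5-by-5}.
For a fixed $\rho \ge 2$, drop that operation and let the other one exchange $\rho$ edges for $\rho+1$.
As in Theorem~\ref{thm31}, this variant reaches a $\rho$-locally optimal matching, now after $O(n)$ iterations of $O(n^{2\rho+1})$ time each.
By (\ref{eq3}), the choice $\rho = 4$ already gives the ratio $14/5 < 35/12$ in $O(n^{10})$ time.
Larger values of $\rho$ give the ratio $2 + \epsilon$ of \cite{DGO17} without the greedy phase.
\end{remark}

\section{Conclusions}
\label{sec5}
We proved the $35/12$ guarantee of the algorithm $\LS$, and improved it to $8/3$, by counting the vertices of the windows in two ways.
Xu {\it et al.} \cite{XCLL17} asked whether larger exchanges give better approximations, and (\ref{eq3}) shows that the guarantee tends to $2$ as they grow.
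They also exhibited an instance of {\sc MCBM} on which a local optimum of $\LS$ is smaller than the optimum by a factor of $13/6$.
The locality gap of $\LS$ for {\sc MCBM} thus lies between $13/6$ and $8/3$, and we leave its exact value open.

\end{document}
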